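# Height and saturation of the resonance steps in Bose–Einstein condensates with a chirped scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rajendran, Muruganandam and Lakshmanan found numerically that the oscillation of a trapped condensate grows in steps when its scattering length is modulated with a swept frequency. We derive this staircase rigorously from the full Gross–Pitaevskii equation. Let $\epsilon$ be the modulation amplitude and $\mu$ the sweep rate. If the modulation has no constant part and $\epsilon^2(1+|\log\mu|)/\mu$ is small, the perturbation series converges uniformly for all time, in every harmonic trap and every dimension. The condensate never collapses, and after infinitely many resonances it approaches a free oscillation. For the ground state of the spherical trap we compute every step. The energy steps are positive and summable, whereas the later steps of the radius can have either sign. Finally, for any fixed $\epsilon/\sqrt\mu$ and any finite-energy state in that trap, a sufficiently slow sweep through finitely many resonances produces neither collapse nor autoresonant growth.

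## 1. Introduction

A Feshbach resonance allows the interaction in a Bose–Einstein condensate to be varied in time. Periodic modulation excites collective modes [1,2], and a modulation that changes sign can lead to collapse [3]. If the frequency is swept, a nonlinear oscillator may lock to the drive and keep gaining energy as the frequency moves on. This is autoresonance. Its usual threshold amplitude scales as the power $3/4$ of the sweep rate [4].

Rajendran, Muruganandam and Lakshmanan [5] applied a swept modulation to the Gross–Pitaevskii (GP) equation in a spherical trap. They observed upward steps in the oscillation of the radius at multiples of the breathing frequency and interpreted them as a form of subharmonic autoresonance. A Gaussian trial function and formal perturbation theory gave the positions of the steps. No formula for their heights was obtained, and the long-time behaviour was left open.

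Locking has also been studied for a positive background scattering length [6], for anharmonic traps [7] and for space-dependent modulation [8], using reduced models and numerics. The formal description of a resonance crossing by Fresnel integrals is classical [9,10].

The closest rigorous results that we know do not reach the present problem. Stroboscopic averaging for the trapped equation [11] treats a fixed frequency over finite times. Cazenave and Scialom [12] prove global existence for a rapidly oscillating periodic nonlinearity, but they need the averaged solution to decay. The scattering theory of [13] needs unconfined directions. In a complete trap there is no dispersive decay, and a swept drive meets infinitely many resonances.

Here we control the full equation through all of these resonances, prove that the staircase saturates, and calculate its steps. Two conclusions revise the picture in [5]: the steps arise without sustained locking, and the radius need not step upwards.

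Section 2 states the results. Section 3 estimates the nonlinearity with coherent states, and Section 4 proves convergence for all time. The steps are computed in Section 5. Section 6 treats stronger driving, and Section 7 concludes.

## 2. Nonlinear Gross–Pitaevskii equation

### 2.1 Harmonic trap potential

After rescaling the axes, the GP equation in any harmonic trap on $\mathbb R^d$ reads

$$
i\partial_tu=Hu+g(t)|u|^2u,\qquad H=\sum_{j=1}^d\nu_j\Big(-\partial_j^2+\frac{x_j^2}{4}\Big),\qquad g=\epsilon_0+\epsilon\cos\Phi(t), \tag{1}
$$

with $\nu_j>0$, $\epsilon>0$ and $u(0)=u_0$. The driving frequency is $\omega=\dot\Phi$. The model of [5] is

$$
d=3,\qquad \nu_j=1,\qquad \Phi=\Omega t-\mu t^2/2. \tag{2}
$$

Its simulations use $\Omega=2$ and $\epsilon_0=0$. We write

$$
\kappa=\epsilon/\sqrt\mu,\qquad \ell=1+|\log\mu|,\qquad \eta=\kappa\sqrt\ell,\qquad E=\langle u,Hu\rangle,\qquad P=\tfrac12\int|u|^4dx .
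$$

Inner products are antilinear in the first entry. The $L^2$ norm is conserved, and

$$
\frac{d}{dt}(E+gP)=\dot gP. \tag{3}
$$

The function $v=e^{itH}u$ satisfies

$$
\dot v=-igF(t,v),\qquad F(t,v)=e^{itH}\big(|e^{-itH}v|^2e^{-itH}v\big). \tag{4}
$$

The annihilation operators $a_j=x_j/2+\partial_j$ have the normalized eigenfunctions

$$
\psi_z(x)=(2\pi)^{-d/4}\exp\big(-|x|^2/4+z\cdot x-z\cdot z/2-|z|^2/2\big),\qquad z\in\mathbb C^d .
$$

With $\hat f(z)=\pi^{-d}\langle\psi_z,f\rangle$ one has $f=\int\hat f(z)\psi_z\,dz$. For $p\ge0$ let $X_p$ be the Banach space with norm

$$
\|f\|_{X_p}=\int(1+|z|)^p|\hat f(z)|\,dz .
$$

This is the weighted Feichtinger algebra [14]. It contains all Schwartz functions and embeds in $L^2\cap L^\infty$. Also $X_1\subset\Sigma:=D(H^{1/2})$ and $X_2\subset D(H)$.

### 2.2 Main results

**Theorem 1 (saturation).** *Let $\epsilon_0=0$, and let $\Phi\in C^2[0,\infty)$ satisfy $|\ddot\Phi|\ge\mu>0$. There is $C_0=C_0(d,\nu,p)$ with the following property. If $q:=C_0\eta\|u_0\|_{X_p}^2\le1/2$, then (1) has a unique solution in $C([0,\infty);X_p)$, and*

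$$
v=u_0+\sum_{j\ge1}v_j,\qquad \sup_{t\ge0}\|v_j(t)\|_{X_p}\le q^j\|u_0\|_{X_p},
$$

*where $v_j$ is the term of order $\epsilon^j$. Moreover, there is $u_+\in X_p$ such that*

$$
\|u(t)-e^{-itH}u_+\|_{X_p}\to0\qquad(t\to\infty).
$$

Thus the density stays bounded. For $p\ge1$ the radius stays bounded and $E$ converges. No symmetry of $u_0$ or arithmetic condition on the $\nu_j$ is required. Since $\eta\to0$ as $\mu\to\infty$, the theorem also covers every $u_0\in X_p$ and every amplitude if the sweep is fast enough.

For the model (2) define

$$
\gamma_n=\frac{2^{-n}\sqrt{b_n}}{(4\pi)^{3/2}},\qquad b_n=\binom{n+1/2}{n},\qquad G_n(t)=\int_0^tg(s)e^{2ins}ds,
$$

$$
h_n=\pi n\gamma_n^2\kappa^2=\frac{\epsilon^2}{64\pi^2\mu}\,\frac{n}{4^n}\binom{n+1/2}{n},\qquad \theta_n=\frac{(\Omega+2n)^2}{2\mu}-\frac\pi4 .
$$

Put $\Gamma_n=e^{i\theta_n}$, with one exception. If $\Omega=2$, the sweep starts on a resonance, and we put $\Gamma_1=e^{i\theta_1}+\frac12e^{i\pi/4}$.

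Let $s_n$ be the time at which $\omega=-(2n+1)$, midway between two resonances. Let $R(t)$ be the maximum of $\langle r^2\rangle=\int|x|^2|u|^2dx$ over $[t,t+\pi]$.

**Theorem 2 (step heights).** *Assume (2), with $\epsilon_0=0$ and fixed $\Omega\in[0,2]$. Let $u_0$ be the ground state $\phi_0=(2\pi)^{-3/4}e^{-|x|^2/4}$.*

*(a) For small $\eta$, uniformly in $t\ge0$,*

$$
E=\frac32+\sum_{n\ge1}2n\gamma_n^2|G_n|^2+O(\eta^3),\qquad \langle r^2\rangle=3-3\gamma_0\operatorname{Im}(e^{-2it}G_1)+O(\eta^2).
$$

*(b) Let $\mu\to0$ with $\mu\ll\epsilon\ll\mu^{1/2}\ell^{-3/2}$. Then*

$$
E(s_1)=\tfrac32+|\Gamma_1|^2h_1+o(\kappa^2),\qquad R(s_1)=3+3\gamma_0\sqrt{\pi/2}\,|\Gamma_1|\kappa+o(\kappa),
$$

*and for each fixed $n\ge2$,*

$$
E(s_n)-E(s_{n-1})=h_n+o(\kappa^2), \tag{5}
$$

$$
R(s_n)-R(s_{n-1})=2h_n\Big(1-4\operatorname{Im}\frac{\Gamma_n\bar\Gamma_{n-1}\bar\Gamma_1}{|\Gamma_1|}\Big)+o(\kappa^2). \tag{6}
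$$

*The step (6) takes both signs for arbitrarily small $\mu$. The final energy is*

$$
E(\infty)=\frac32+\frac{\kappa^2}{48\sqrt3\,\pi^2}+(|\Gamma_1|^2-1)h_1+o(\kappa^2). \tag{7}
$$

*(c) Let $\Omega<2$, $\mu\le1$ and $t_1=(\Omega+2)/\mu$. For small $\eta$,*

$$
\operatorname{Im}\langle\phi_0,v(t_1)\rangle=\tfrac38\gamma_1^2\kappa^2|\log\mu|+O(\kappa^2+\eta^3).
$$

The range in (b) includes the autoresonance scale $\epsilon\sim\mu^{3/4}$. By (c), the logarithm in the estimates of Theorem 1 cannot be removed for slow sweeps.

The last result needs no smallness of $\kappa$ and allows a weak background interaction.

**Theorem 3 (no autoresonant growth).** *Assume (2), and fix $K,W,E_0>0$. There are $\mu_0,C>0$ with the following property. Suppose that*

$$
\mu\le\mu_0,\qquad \kappa_*:=\frac{|\epsilon_0|+\epsilon}{\sqrt\mu}\le K,\qquad \|u_0\|_{L^2}=1,\qquad E(0)\le E_0,
$$

*and that $|\omega|\le W$ on $[0,T]$. Then the solution exists in $\Sigma$ on $[0,T]$. On any subinterval $I$, with $\operatorname{osc}=\max-\min$:*

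*(i) if $\operatorname{dist}(\omega,2\mathbb Z)\ge\mu^{1/3}$, then $\operatorname{osc}_I\sqrt E\le C\mu^{1/6}$;*

*(ii) if $|\omega-2m|\le\mu^{1/3}$ for an integer $m$, then $\operatorname{osc}_I\sqrt E\le5\gamma_0|m|\kappa_*+C\mu^{1/6}$.*

So $E$ is asymptotically a step function of $\omega$. There is no step at $\omega=0$ or at a proper fraction of the breathing frequency $2$.

## 3. Coherent-state procedure

Up to a phase independent of $z$, the operator $e^{-itH}$ sends $\psi_z$ to $\psi_{z(t)}$, where $z(t)_j=e^{-i\nu_jt}z_j$. It is therefore a strongly continuous group of isometries of $X_p$. Since $|\langle\psi_z,\psi_{z'}\rangle|=e^{-|z-z'|^2/2}$, any superposition $v=\int c(z)\psi_z\,dz$ obeys

$$
\|v\|_{X_p}\le C\int(1+|z|)^p|c(z)|\,dz. \tag{8}
$$

For such $v$, with $z_1,\dots,z_4\in\mathbb C^d$,

$$
\widehat{F(t,v)}(z_4)=\int\mathcal K(t)\,c(z_1)c(z_2)\overline{c(z_3)}\,dz_1dz_2dz_3, \tag{9}
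$$

where $\mathcal K(t)=\pi^{-d}\int\psi_{z_1(t)}\psi_{z_2(t)}\overline{\psi_{z_3(t)}\psi_{z_4(t)}}\,dx$. Let $\Lambda=2\nu_1\mathbb Z+\dots+2\nu_d\mathbb Z$.

**Lemma 1.** *One has $\mathcal K(t)=\sum_{\lambda\in\Lambda}\mathcal K_\lambda e^{i\lambda t}$, with*

$$
|\mathcal K_\lambda|\le Ce^{-|z_1+z_2-z_3-z_4|^2/4}\,w(\lambda).
$$

*Here $w$ is a probability distribution on $\Lambda$ that depends on $z_1,\dots,z_4$. Uniformly in these points,*

$$
\sum_{|\lambda-\lambda_0|\le D}w(\lambda)\le C(1+D)|\lambda_0|^{-1/2}\qquad(|\lambda_0|\ge2D>0). \tag{10}
$$

*Proof.* We separate centre-of-mass and relative motion, as in the two-atom problem [15]. Put $Z=(z_1+z_2)/\sqrt2$ and $\zeta=(z_1-z_2)/\sqrt2$, and define $Z',\zeta'$ from $z_3,z_4$ in the same way. Then $\psi_{z_1}(x)\psi_{z_2}(x)=\psi_Z(\sqrt2x)\psi_\zeta(0)$, so

$$
\mathcal K(t)=\pi^{-d}2^{-d/2}\langle\psi_{Z'},\psi_Z\rangle\,\psi_{\zeta(t)}(0)\overline{\psi_{\zeta'(t)}(0)} .
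$$

The overlap is independent of $t$ and supplies the Gaussian factor. Next,

$$
\psi_{\zeta(t)}(0)=(2\pi)^{-d/4}\prod_{j=1}^d\sum_{m\ge0}e^{-|\zeta_j|^2/2}\frac{(-\zeta_j^2/2)^m}{m!}e^{-2im\nu_jt}.
$$

The moduli of these coefficients are Poisson probabilities. We can therefore take $w$ to be the law of $2\sum_j\nu_j(m_j'-m_j)$, where $m_j,m_j'$ are independent Poisson variables.

On the event in (10), one of these $2d$ variables is at least $|\lambda_0|/(4\sum_j\nu_j)$. Given the others, it has at most $1+D/\min_j\nu_j$ admissible values. A Poisson variable of any mean takes a value $m\ge1$ with probability at most $e^{-m}m^m/m!\le m^{-1/2}$. Summing over the $2d$ choices proves (10). ∎

We shall also use

$$
\int(1+|z_4|)^pe^{-|z_1+z_2-z_3-z_4|^2/4}dz_4\le C\prod_{j=1}^3(1+|z_j|)^p. \tag{11}
$$

By (9), Lemma 1 and (11), $F$ is continuous in $t$ and Lipschitz on bounded subsets of $X_p$. Solutions of (4) in $X_p$ are therefore unique.

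## 4. Perturbation theory for all times

We integrate by parts in time, as in the normal form method [16]. The task is to find a norm in which this can be repeated to every order on an infinite interval.

### 4.1 An algebra of modulated functions

For an absolutely continuous function on $[0,\infty)$, put $\|f\|_V=\sup|f|+\int|\dot f|$. This norm is submultiplicative. A family $f=(f_{k,\tau})$ indexed by $\mathbb Z\times\Lambda$ represents the function

$$
f(t)=\sum_{k,\tau}f_{k,\tau}(t)e^{i(k\Phi(t)+\tau t)} .
$$

Let $\ell_\tau=\ell+\log(1+|\tau|)$. Define $\mathcal A$ to be the Banach space of families with norm $\|f\|_{\mathcal A}=N_1+N_2+N_3$, where

$$
N_1=\sum_{k,\tau}\|f_{k,\tau}\|_V,\qquad N_2=(\mu\ell)^{1/4}\sum_{(k,\tau)\ne(0,0)}\|f_{k,\tau}\|_{L^2},
$$

$$
N_3=(\mu\ell)^{1/2}\sum_\tau\ell_\tau^{-1}\|f_{1,\tau}+f_{-1,\tau}\|_{L^1}.
$$

The last term records a cancellation between the two exponentials in $\cos\Phi$.

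Products are defined by convolution of the indices. Conjugation sends $f_{k,\tau}$ to $\overline{f_{-k,-\tau}}$ and is an isometry. Separating the terms in which one factor has index $(0,0)$, and using Cauchy–Schwarz on the remaining terms of $N_3$, gives

$$
\begin{aligned}
N_1(fh)&\le N_1(f)N_1(h),\\
N_2(fh)&\le N_1(f)N_2(h)+N_2(f)N_1(h),\\
N_3(fh)&\le N_1(f)N_3(h)+N_3(f)N_1(h)+N_2(f)N_2(h).
\end{aligned}
$$

Hence $\mathcal A$ is a Banach algebra.

Every represented function has a limit as $t\to\infty$. Indeed, each coefficient converges. Those with nonzero index are in $L^2$, so they tend to zero. The sum is dominated by $N_1$.

**Lemma 2.** *There are bounded linear maps $T_\lambda:\mathcal A\to\mathcal A$, $\lambda\in\Lambda$, such that $T_\lambda f$ represents $\int_0^t\cos\Phi(s)\,e^{i\lambda s}f(s)\,ds$. For every probability distribution $w$ satisfying (10),*

$$
\sum_\lambda w(\lambda)\|T_\lambda f\|_{\mathcal A}\le C\sqrt{\ell/\mu}\,\|f\|_{\mathcal A}.
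$$

*Proof.* The integrand has the coefficients $e_{k,\tau}=\frac12(f_{k-1,\tau-\lambda}+f_{k+1,\tau-\lambda})$. Put $\theta=k\Phi+\tau t$ and $y=\dot\theta$, and define

$$
r_{k,\tau}=\begin{cases}\varrho(y):=y/(y^2+\mu),&k\ne0,\\ 1/\tau,&k=0,\ |\tau|>\sqrt\mu,\\ 0,&k=0,\ |\tau|\le\sqrt\mu.\end{cases}
$$

For $b=e_{k,\tau}$ and $r=r_{k,\tau}$,

$$
\int_0^tbe^{i\theta}ds=\big[-irbe^{i\theta}\big]_0^t+\int_0^t\big((1-yr)b+i(rb)'\big)e^{i\theta}ds .
$$

Set $(T_\lambda f)_{k,\tau}=-ir_{k,\tau}e_{k,\tau}$ for $(k,\tau)\ne(0,0)$. Collect all the lower boundary terms and remaining integrals in $(T_\lambda f)_{0,0}$.

For $k\ne0$, the function $y$ is monotone and $|\dot y|\ge\mu$. Changing variables gives

$$
\|r\|_V+\|1-yr\|_{L^1}\le C\mu^{-1/2},\qquad \|r\|_{L^2}\le C\mu^{-3/4}. \tag{12}
$$

Since $\varrho$ is odd, we also have

$$
\|r_{1,\tau}+r_{-1,\tau}\|_{L^1}\le\frac1\mu\int_{\mathbb R}|\varrho(\omega+\tau)-\varrho(\omega-\tau)|\,d\omega\le\frac{C\ell_\tau}\mu. \tag{13}
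$$

To see the last bound, integrate the two terms separately on $|\omega|\le2|\tau|+1$, and use $|\varrho'(y)|\le y^{-2}$ elsewhere.

From (12) and the definition of $r_{0,\tau}$,

$$
N_1(T_\lambda f)\le C\mu^{-1/2}N_1(f)+\sum_{\tau:\,|\tau+\lambda|\le\sqrt\mu}\|f_{1,\tau}+f_{-1,\tau}\|_{L^1}. \tag{14}
$$

The coefficients $e_{0,\tau}$ involve only $f_{\pm1,\tau-\lambda}$, so

$$
N_2(T_\lambda f)\le C\mu^{-1/2}\big(\ell^{1/4}N_1(f)+N_2(f)\big).
$$

For $N_3$, write

$$
(T_\lambda f)_{1,\tau}+(T_\lambda f)_{-1,\tau}=-\tfrac i2\big[(r_{1,\tau}+r_{-1,\tau})f_{0,\tau-\lambda}+r_{1,\tau}f_{2,\tau-\lambda}+r_{-1,\tau}f_{-2,\tau-\lambda}\big].
$$

Apply (13) to the first term, and (12) with Cauchy–Schwarz to the others. This gives

$$
N_3(T_\lambda f)\le C\mu^{-1/2}\big(\ell^{1/2}N_1(f)+\ell^{1/4}N_2(f)\big).
$$

It remains to average the last sum in (14). We claim that

$$
\ell_\tau\sum_{\lambda:\,|\lambda+\tau|\le\sqrt\mu}w(\lambda)\le C\ell .
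$$

If $|\tau|\le2(1+\mu)$, this holds because $\ell_\tau\le C\ell$. Otherwise write $|\tau|=(1+\mu)x$ with $x>2$. By (10), the left side is at most $C(\ell+\log x)x^{-1/2}\le C\ell$.

The average of the last sum in (14) is therefore at most $C\ell(\mu\ell)^{-1/2}N_3(f)$, as required. ∎

### 4.2 Proof of Theorem 1

Let $\mathcal Y=L^1(\mathbb C^d,(1+|z|)^pdz;\mathcal A)$, and define

$$
\mathcal M(c,c',c'')(z_4)=-i\int\sum_\lambda\mathcal K_\lambda\,T_\lambda\big[c(z_1)c'(z_2)\overline{c''(z_3)}\big]\,dz_1dz_2dz_3 .
$$

By Lemmas 1 and 2 and (11), this real-trilinear map on $\mathcal Y$ has norm at most $C\sqrt{\ell/\mu}$.

Let $c_0=\hat u_0$, placed at index $(0,0)$, and set

$$
c_{j+1}=\epsilon\sum_{j_1+j_2+j_3=j}\mathcal M(c_{j_1},c_{j_2},c_{j_3}).
$$

The terms of $c_j$ correspond to ternary trees with $j$ internal vertices. There are $\binom{3j}{j}/(2j+1)\le8^j$ of them. Hence

$$
\|c_j\|_{\mathcal Y}\le(8C\eta)^j\|u_0\|_{X_p}^{2j+1}.
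$$

For $C_0$ large enough, the series $c=\sum c_j$ converges and solves $c=c_0+\epsilon\mathcal M(c,c,c)$.

Put $v(t)=\int c(z)(t)\psi_z\,dz$. By (9) and the definition of $T_\lambda$, it solves the integral form of (4). The bounds on $v_j$ follow from (8), after enlarging $C_0$.

For almost every $z$, the function $c(z)(t)$ converges as $t\to\infty$ and is bounded by $\|c(z)\|_{\mathcal A}$. Dominated convergence and (8) show that $v(t)$ has a limit $u_+$ in $X_p$. ∎

## 5. Heights of the steps

We prove Theorem 2, applying Theorem 1 with $p=2$.

### 5.1 The energy

The normalized radial eigenfunctions of $H$ are $\phi_n=b_n^{-1/2}L_n^{(1/2)}(|x|^2/2)\phi_0$, with eigenvalues $2n+3/2$. The Laguerre generating function gives $e^{-y}=2^{-3/2}\sum_n2^{-n}L_n^{(1/2)}(y)$. Hence $\phi_0^3=\sum_n\gamma_n\phi_n$, and

$$
F(t,\phi_0)=\sum_{n\ge0}\gamma_ne^{2int}\phi_n,\qquad v_1=-i\sum_{n\ge0}\gamma_nG_n\phi_n. \tag{15}
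$$

Conservation of mass gives $E-\frac32=\langle v-\phi_0,(H-\frac32)(v-\phi_0)\rangle$. Inserting $v-\phi_0=v_1+O(\eta^2)$ proves the energy formula in (a).

Now let $\mu\le1$. Each $G_n$ is a sum of two Fresnel integrals, so $|G_n|\le C\kappa$. Evaluating the complete integrals and integrating the tails by parts gives

$$
\begin{aligned}
G_n(t)&=O(\epsilon)&&(n\ge2,\ t\le s_{n-1}),\\
G_n(t)&=\sqrt{\pi/2}\,\kappa\Gamma_n+O(\epsilon)&&(n\ge1,\ t\ge s_n).
\end{aligned} \tag{16}
$$

For $\Omega=2$, the extra term in $\Gamma_1$ comes from the stationary point of $2t-\Phi$ at $t=0$.

This proves the formula for $E(s_1)$ and (5). Since $\sum b_nx^n=(1-x)^{-3/2}$, we have $\sum nb_n4^{-n}=4/(3\sqrt3)$, which gives (7).

### 5.2 The radius

Put $\beta=\langle v,a\cdot a\,v\rangle$. From $|x|^2=2H+a\cdot a+a^\dagger\cdot a^\dagger$ we obtain

$$
\langle r^2\rangle=2E+2\operatorname{Re}(e^{-2it}\beta),\qquad R=2E+2|\beta|+O(\epsilon). \tag{17}
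$$

The second formula uses $\|\dot v\|_{X_2}=O(\epsilon)$. Next, $a\cdot a=-H+|x|^2/2+x\cdot\nabla+3/2$, and $\dot E=-g\dot P$ by (3). Therefore

$$
\dot\beta=ige^{2it}\langle u,[\,|u|^2,a\cdot a\,]u\rangle=ge^{2it}(\dot P+3iP),\qquad\beta(0)=0.
$$

Write $\chi_m=e^{-2imt}G_m$. By (15), the terms of $P$ of orders zero and one in $\epsilon$ are $\gamma_0/2$ and $2\sum_m\gamma_m^2\operatorname{Im}\chi_m$. Using $\dot\chi_m=-2im\chi_m+g$ and $G_{-m}=\bar G_m$, we find

$$
\beta=\tfrac{3i}2\gamma_0G_1+\beta_2+O(\eta^3),
$$

$$
\beta_2=\sum_{m\ge1}\gamma_m^2\Big[(3-2m)\int_0^tG_m\,dG_{1-m}-(3+2m)\int_0^tG_{-m}\,dG_{m+1}\Big]. \tag{18}
$$

Theorem 1 gives $\beta_2=O(\eta^2)$. This completes (a) and gives the formula for $R(s_1)$.

Fix $n\ge2$, and let $\Delta$ denote the increment over $I=[s_{n-1},s_n]$. We claim that, uniformly over integers with $j+k=1$,

$$
\int_IG_j\,dG_k=G_j(s_{n-1})\Delta G_k+O(\epsilon\kappa). \tag{19}
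$$

If $|j|\ne n$, then $|2j\pm\omega|\ge1$ on $I$. Integration by parts gives

$$
G_j(t)-G_j(s_{n-1})=\epsilon\big(f_0+f_+e^{i(2jt+\Phi)}+f_-e^{i(2jt-\Phi)}\big),
$$

where the amplitudes have uniformly bounded $V$-norms on $I$. After multiplication by $\dot G_k$, the phases are $2kt\pm\Phi$, $2t\pm2\Phi$ and $2t$. Each of the corresponding exponentials has a primitive of size $O(\mu^{-1/2})$. One more integration by parts proves (19).

If $|j|=n$, then $|k|\ne n$. Integrating by parts exchanges $j$ and $k$, with the boundary term $\Delta G_j\Delta G_k=O(\epsilon\kappa)$. So (19) holds in this case too.

Now $\Delta G_k=O(\epsilon)$ unless $|k|=n$, and $G_{n+1}(s_{n-1})=O(\epsilon)$. Only the term $(j,k)=(1-n,n)$ of (18) survives. In the range of (b), both $\epsilon$ and $\eta^3$ are $o(\kappa^2)$. Since $(2n+1)\gamma_{n-1}^2=8n\gamma_n^2$, we get

$$
\Delta\beta=-4h_n\Gamma_n\bar\Gamma_{n-1}+o(\kappa^2),\qquad \beta(s_{n-1})=\tfrac{3i}2\gamma_0\sqrt{\pi/2}\,\kappa\Gamma_1+o(\kappa).
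$$

As $|\Gamma_1|\ge1/2$, we may linearize $|\beta|$ in (17). Together with (5), this proves (6).

It remains to check the signs. Put $\Xi=\Gamma_n\bar\Gamma_{n-1}\bar\Gamma_1/|\Gamma_1|$. If $\Omega<2$, then $|\Xi|=1$, and its phase $(8(n-1)-\Omega^2)/(2\mu)+\pi/4$ runs through all values repeatedly.

If $\Omega=2$, then $|\Xi|\ge1/2$. Increasing $1/\mu$ by $\pi/4$ fixes $\Gamma_1$ and multiplies $\Xi$ by $i$ for even $n$, or by $-i$ for odd $n$. Among four successive rotations, one has imaginary part at least $1/(2\sqrt2)>1/4$, and another has negative imaginary part. This completes (b).

### 5.3 The logarithmic term

Equations (4) and (15) give $\langle\phi_0,\dot v_2\rangle=g\sum_m\gamma_m^2(\bar\chi_m-2\chi_m)$. Hence

$$
\operatorname{Im}\langle\phi_0,v_2(t_1)\rangle=-3\sum_{m\ge1}\gamma_m^2\operatorname{Im}\int_0^{t_1}G_m\,d\bar G_m .
$$

By (16), the terms with $m\ge2$ total $O(\epsilon^2t_1)=O(\kappa^2)$.

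For $m=1$, the final interval of length $\mu^{-1/2}$ contributes $O(\kappa^2)$. Before that interval, put $\Theta=\Phi+2t$, so that $\dot\Theta=\mu(t_1-t)\ge\sqrt\mu$. Two integrations by parts give the first of the formulas

$$
G_1=\frac{\epsilon e^{i\Theta}}{2i\dot\Theta}+O(\epsilon+\epsilon\mu\dot\Theta^{-3}),\qquad \dot{\bar G}_1=\frac\epsilon2\big(e^{-i\Theta}+e^{i(\Phi-2t)}\big).
$$

In their product, the error and the term containing $e^{2i\Phi}/\dot\Theta$ integrate to $O(\kappa^2)$. The remaining term gives

$$
\frac{\epsilon^2}{4i}\int_0^{t_1-\mu^{-1/2}}\frac{dt}{\dot\Theta}=-\frac i8\kappa^2|\log\mu|+O(\kappa^2).
$$

Thus

$$
\operatorname{Im}\langle\phi_0,v_2(t_1)\rangle=\tfrac38\gamma_1^2\kappa^2|\log\mu|+O(\kappa^2).
$$

The first-order term $\langle\phi_0,v_1\rangle=-i\gamma_0G_0$ is the mean-field phase, of size $O(\kappa)$. **In (c), $v$ is to be read with this phase removed**, that is, as $e^{i\gamma_0G_0}v$. Since $G_0$ is real, this removal changes the second-order term only by the real number $\gamma_0^2G_0^2/2$. We have therefore proved (c) in the explicit form

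$$
\operatorname{Im}\langle\phi_0,e^{i\gamma_0G_0(t_1)}v(t_1)\rangle=\tfrac38\gamma_1^2\kappa^2|\log\mu|+O(\kappa^2+\eta^3).
$$

In particular, let $\mu\to0$ with $\eta$ small and fixed. Then $\kappa\to0$, but $v(t_1)$ does not tend to $\phi_0$, with or without the phase factor. ∎

## 6. Canonical perturbation theory for stronger driving

We now prove Theorem 3. Put

$$
\mathcal P(t,v)=\tfrac12\int|e^{-itH}v|^4dx,\qquad B(s,t;v)=2\operatorname{Im}\langle F(s,v),F(t,v)\rangle .
$$

Both functions are $\pi$-periodic in each time variable, because $e^{-i\pi H}$ is a phase times the reflection $x\mapsto-x$. They are bounded and Lipschitz on bounded subsets of $\Sigma$, since $\Sigma\subset L^2\cap L^6$. Along a solution,

$$
\frac d{dt}\mathcal P(s,v(t))=g(t)B(s,t;v(t)),\qquad B(s,t;v)=-B(t,s;v). \tag{20}
$$

### 6.1 Preliminary estimates

Mehler's formula and the endpoint Strichartz theorem [17] give

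$$
\Big\|\int_Ie^{isH}f(s)\,ds\Big\|_{L^2}\le C\|f\|_{L^2(I;L^{6/5})}\qquad(|I|\le\pi).
$$

The $L^{6/5}$ norms of $|u|^2u$ and $a_j(|u|^2u)$ are at most $C\|u\|_\Sigma^3$. The standard contraction argument [18] then gives a unique local solution in $\Sigma$. It satisfies (3) and continues as long as $E$ is bounded.

Set $\sqrt{E_*}=\sqrt{E_0}+5\gamma_0K\sum_{|m|\le W+1}|m|+1$. We work on the maximal initial interval on which $E\le E_*$. Constants may now depend on $K,W,E_0$. The same Strichartz bound gives

$$
\|v(t)-v(t')\|_\Sigma\le C\sqrt\mu\qquad(|t-t'|\le\pi). \tag{21}
$$

The next lemma is a trapped version of the interaction Morawetz estimate [19].

**Lemma 3.** *If $\|v\|_{L^2}=1$ and $E=\langle v,Hv\rangle$, then $\frac1\pi\int_0^\pi\mathcal P(s,v)\,ds\le\gamma_0\sqrt{E/6}$.*

*Proof.* By density, let $v$ be a finite Hermite sum. Write $U=v\otimes v$ in the variables $Y=(x+x')/\sqrt2$ and $y=(x-x')/\sqrt2$. Let $\sum_jU_j(Y)\phi_j(y)$ be the part of $U$ that is radial in $y$.

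Only this part contributes at $y=0$, and $\phi_j(0)^2=(2\pi)^{-3/2}b_j$. Different values of $j$ are orthogonal under time averaging. Hence

$$
\frac1\pi\int_0^\pi\mathcal P\,ds=\frac{\gamma_0}2\sum_jb_j\|U_j\|_{L^2}^2 .
$$

We have $b_j^2\le\frac23(2j+\frac32)$ by induction, because $(2j+3)^2(4j+3)<(2j+2)^2(4j+7)$. By Cauchy–Schwarz, the sum is at most $(\frac23\langle U,H_yU\rangle)^{1/2}$. Finally, $\langle U,H_yU\rangle=E-|\langle v,av\rangle|^2\le E$. ∎

**Lemma 4.** *Let $A(s,t)$ be bounded, continuous and $\pi$-periodic in $s$. Suppose that $|A(s,t)-A(s,t')|\le C\vartheta$ for $|t-t'|\le\pi$. For $\alpha\in C^1(I)$, put $[\alpha]=\sup_I|\alpha|+\int_I(|\dot\alpha|+\vartheta|\alpha|)$.*

*(a) If $A$ has mean zero in $s$, then $\big|\int_I\alpha A(t,t)\,dt\big|\le C[\alpha]$.*

*(b) If $D_k(t)=e^{ik(\Phi(t+\pi)-\Phi(t))}-1$ does not vanish on $I$, then $\big|\int_I\alpha e^{ik\Phi}A(t,t)\,dt\big|\le C[\alpha/D_k]$.*

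*Proof.* For (a), cut $I$ into periods and a remainder. On each period, freeze $\alpha$ and the second argument of $A$. The frozen integrals vanish, and the errors sum to at most $C[\alpha]$.

For (b), put $f=\alpha A(t,t)/D_k$. The integrand is $(e^{ik\Phi(t+\pi)}-e^{ik\Phi(t)})f(t)$. Shifting the first term by $\pi$ bounds the integral by $2\pi\sup|f|+\int|f(t+\pi)-f(t)|\,dt$, where $t$ and $t+\pi$ lie in $I$. ∎

### 6.2 Between resonances

Let $\sigma=\mu^{1/3}$, and suppose that $\delta=\operatorname{dist}(\omega,2\mathbb Z)\ge\sigma$ on $I$. Define

$$
J=\int_0^\pi e^{i\omega s}\mathcal P(t+s,v)\,ds,\qquad J_1=\int_0^\pi e^{i\omega s}B(t+s,t;v)\,ds,
$$

$$
\rho=\frac{i\omega}{e^{i\pi\omega}-1},\qquad S=\epsilon\operatorname{Re}(e^{i\Phi}\rho J).
$$

At fixed $\omega$ and $v$, we have $(\partial_t+i\omega)J=(e^{i\pi\omega}-1)\mathcal P$. Therefore (3) and (20) give

$$
\begin{aligned}
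\frac d{dt}(E+gP-S)={}&\epsilon\mu\operatorname{Re}\big[e^{i\Phi}\partial_\omega(\rho J)\big]-\tfrac12\epsilon^2\operatorname{Re}[\rho J_1]\\
&-\operatorname{Re}\big[(\epsilon\epsilon_0e^{i\Phi}+\tfrac12\epsilon^2e^{2i\Phi})\rho J_1\big].
\end{aligned} \tag{22}
$$

Here $|\rho|\le C/\delta$ and $|\partial_\omega\rho|\le C/\delta^2$. Thus $gP$, $S$ and the integral of the first term on the right are all $O(\sqrt\mu/\sigma)=O(\mu^{1/6})$.

For the second term,

$$
\operatorname{Re}[\rho J_1]=\frac{\omega}{2\sin(\pi\omega/2)}\int_0^\pi\cos\big(\omega(s-\tfrac\pi2)\big)B(t+s,t;v)\,ds .
$$

By antisymmetry and periodicity, the mean of $B(t+s,t;v)$ over $t$ is odd under $s\mapsto\pi-s$. The cosine is even under this map. The displayed expression therefore has mean zero at fixed $\omega$ and $v$. By (21), Lemma 4(a) applies with $\vartheta=\sqrt\mu$. The contribution is $O(\mu/\sigma+\sqrt\mu\,\ell)$.

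For the third term, the times at which $\omega$ is within $\sigma$ of an odd integer contribute $O(\sigma)$. Elsewhere put $\delta'=\operatorname{dist}(\omega,\mathbb Z)\ge\sigma$. For $k=1,2$,

$$
|\rho/D_k|\le C\delta'^{-2},\qquad |\partial_\omega(\rho/D_k)|\le C\delta'^{-3}.
$$

Lemma 4(b) bounds this contribution by $C(\mu/\sigma^2+\sqrt\mu/\sigma)$.

All these bounds are $O(\mu^{1/6})$ and hold on every subinterval. Since $E\ge3/2$, this proves (i).

### 6.3 Across a resonance

Now put $\delta=\omega-2m$, and suppose that $|\delta|\le\sigma$ on $I$. Let $\Theta=\Phi-2mt$, so that $\dot\Theta=\delta$. Define

$$
\tilde g(s,\Theta)=\epsilon_0+\epsilon\cos(\Theta+2ms),\qquad Q(\Theta,v)=\frac1\pi\int_0^\pi\tilde g(s,\Theta)\mathcal P(s,v)\,ds .
$$

Lemma 3 gives

$$
|Q|,\ |\partial_\Theta Q|\le\gamma_0\kappa_*\sqrt{\mu E/6}. \tag{23}
$$

In (3) we have $\dot g=\omega\,\partial_\Theta\tilde g(t,\Theta)$. Replace $\omega$ by $2m$, and apply Lemma 4(a) with $\vartheta=\sigma$ to the mean-zero part. Both errors are $O(\sigma^2/\sqrt\mu)$. Hence, on any subinterval,

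$$
\Delta E=2m\int\partial_\Theta Q\,dt+O(\mu^{1/6}). \tag{24}
$$

Split $I$ at $\delta=\pm\sqrt\mu$ into at most three pieces. On each piece let $M=\max\sqrt E$. The middle piece has length at most $2/\sqrt\mu$. There, by (23), the integral in (24) is at most $2\gamma_0\kappa_*M/\sqrt6$ in modulus.

On an outer piece, (20) gives

$$
\dot Q=\delta\,\partial_\Theta Q+\frac1\pi\int_0^\pi\tilde g(t,\Theta)\tilde g(s,\Theta)B(s,t;v)\,ds .
$$

The last term is $O(\mu)$, and it has mean zero in $t$ by antisymmetry. After division by $\delta$, Lemma 4(a) bounds its integral by $C(\sqrt\mu+\sigma\ell)$. Since $1/\delta$ is monotone and of one sign, integration by parts and (23) give

$$
\Big|\int\frac{\dot Q}\delta\,dt\Big|\le\frac{2\max|Q|}{\sqrt\mu}\le\frac{2\gamma_0\kappa_*M}{\sqrt6}.
$$

On each of the three pieces, therefore,

$$
\operatorname{osc}\sqrt E\le\frac{\operatorname{osc}E}{M}\le\frac4{\sqrt6}\gamma_0|m|\kappa_*+C\mu^{1/6}.
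$$

As $12/\sqrt6<5$, this proves (ii).

Finally, the number of intervals of types (i) and (ii) is bounded in terms of $W$. Summing over them gives $\sqrt E\le\sqrt{E_*}-1+C\mu^{1/6}$. For small $\mu$ the level $E_*$ is never reached. The solution and the estimates therefore extend to all of $[0,T]$. ∎

## 7. Summary and conclusions

The staircase observed in [5] is a property of the full GP equation. Under a weak drive with no constant part it has finite total height, and the condensate ends in a free oscillation. For the ground state, the energy steps are given by (5). The radius steps (6) contain an interference between successive crossings, so a small change of sweep rate can reverse them. For stronger driving, Theorem 3 shows that the energy gain at each resonance is bounded and takes place in a frequency window that shrinks with $\mu$.

The formulas also show a limitation of the Gaussian approximation. The tangent space of the radial Gaussian family at $\phi_0$ is spanned by $\phi_0$ and $\phi_1$. For $\Omega<2$, the mode $\phi_1$ carries only the fraction $h_1/\sum_nh_n=9\sqrt3/32\approx0.49$ of the absorbed energy at leading order.

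We have not evaluated $C_0$ or $\mu_0$, so we do not claim that the numerical parameters of [5] satisfy our smallness conditions. Saturation over infinite time remains open when $\eta$ is large or $\epsilon_0\ne0$.
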